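\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.3ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tw}{tw}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\bf Quasi-tree-partitions by peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Liu and Wood that graphs of given tree-width with no $K_{s,t}$ subgraph have clean $(s-1)$-quasi-tree-partitions of small width, degree and weight. The partition is built from the root down, using one peeling lemma and one invariant. The proof gives smaller constants. With one change, it also proves their two extensions of the theorem, with better bounds.
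\end{abstract}

\section{Introduction}
\label{Intro}

A tree-decomposition may place a vertex in many bags, whereas many applications need a tree-like structure in which each vertex appears once. This paper concerns such a structure for graphs of given tree-width that exclude a complete bipartite subgraph.

We begin with the definitions\footnote{Graphs are finite and simple, and $\NN:=\{1,2,\dots\}$. The minimum and maximum degree of $G$ are $\delta(G)$ and $\Delta(G)$. In a rooted tree, a node is neither an ancestor nor a descendant of itself.}. A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $W_x\subseteq V(G)$ to each node $x$ of a tree, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{tree-width} $\tw(G)$ is the least $k$ for which this can be done with bags of size at most $k+1$. For a tree $T$, a \emph{$T$-partition} (or \emph{tree-partition}) of $G$ is a partition of $V(G)$ into bags $(B_x)_{x\in V(T)}$ such that the ends of each edge lie in one bag or in the bags of adjacent nodes. Its \emph{width} is $\max_x|B_x|$, and its \emph{degree} is $\Delta(T)$.

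The following result is due to a referee of a paper by Ding and Oporowski.

\begin{thm}[\cite{DO95}]
\label{TPW}
For $k,\Delta\in\NN$, if $\tw(G)\leq k$ and $\Delta(G)\leq\Delta$, then $G$ has a tree-partition of width $O(k\Delta)$.
\end{thm}

Bounding the degree amounts to excluding a star $K_{1,t}$. Fans show that Theorem~\ref{TPW} has no analogue when $K_{2,3}$ is excluded instead. Liu and Wood~\cite{LW} found a generalisation by allowing each vertex a few exceptional edges. A \emph{clean $q$-quasi-tree-partition} of $G$ consists of a rooted tree $T$, bags $(B_x)_{x\in V(T)}$ and edge sets $(E_v)_{v\in V(G)}$ such that:
\begin{itemize}
\item $(B_x)_{x\in V(T)}$ is a $T$-partition of $G-\bigcup_v E_v$, and
\item for $v\in B_x$, the set $E_v$ has at most $q$ edges, each joining $v$ to a vertex in the bag of a non-parent ancestor of $x$.
\end{itemize}
(Without the word `clean', the edges in $E_v$ may end in the bag of any node closer to the root than $x$.) Width and degree are defined as before. The \emph{load} $C_x$ consists of the vertices $w$ in bags of non-parent ancestors of $x$ such that $vw\in E_v$ for some $v$ in the bag of $x$ or of a descendant of $x$. The \emph{weight} is $\max_x|C_x|$. Finally, $\rho(G)$ is the largest value of $\delta(H)$ over all graphs $H$ whose 1-subdivision is a subgraph of $G$.

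Our purpose is to give a simple proof of their main theorem.

\begin{thm}[{\cite[Theorem~3]{LW}}]
\label{Main}
Let $s,t,k,\rho\in\NN$, and let $G$ be a graph with no $K_{s,t}$ subgraph, with $\tw(G)\leq k$ and $\rho(G)\leq\rho$. Then $G$ has a clean $(s-1)$-quasi-tree-partition of width $O(t\rho^{s-1}k)$, degree $O(t\rho^{s-1})$ and weight $O(k)$.
\end{thm}

Liu and Wood apply Theorem~\ref{Main} to clustered colouring. Quasi-tree-partitions have since been used by Liu and Luo~\cite{LL} to colour graphs with no $K_t$-subdivision. We prove Theorem~\ref{Main} in Section~\ref{StructureI}, with absolute implied constants and using no outside result.

Section~\ref{StructureII} treats a weaker hypothesis from~\cite{LW}. A \emph{1-extension of $K_{s,a}$} is a graph that becomes $K_{1,s,a}$ when some connected subgraph is contracted to a vertex. A \emph{skewered $K_{s,b}$} is the union of $K_{s,b}$ and a path that visits every vertex of the $b$-vertex side and none of the $s$-vertex side.

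\begin{thm}
\label{Extension}
Let $s,a,b,k,\rho\in\NN$ with $a,b\geq2$. Let $G$ be a graph with $\tw(G)\leq k$ and $\rho(G)\leq\rho$, no subgraph of which is a 1-extension of $K_{s,a}$ or a skewered $K_{s,b}$. Then $G$ has a clean $(s-1)$-quasi-tree-partition of width $O(ab\rho^{s-1}k)$ and weight $O(k)$.
\end{thm}

This strengthens Theorems~6 and~7 of~\cite{LW}, which give width $O(((s+ab)ab+k)\rho^{s-1}k)$ with cleanness and $O((s+ab)ab\rho^{s-1}k)$ without it.

\subsection{Earlier proofs}

The only earlier proof of Theorem~\ref{Main} that we know is that of Liu and Wood, which follows the proofs of Theorem~\ref{TPW} in~\cite{DO95,Wood09}. It is a three-case induction on a pair of parameters, using the separator lemma of Robertson and Seymour~\cite{RS86}. It carries a set $S$ whose size is bounded above and below, and estimates for the size and degree of the root in terms of $|S|$. Each inductive step splits a root or merges two roots, after which the exceptional edges, loads, width and degree are checked again.

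For $s=1$, Distel, Kaul, Kaul and Wood~\cite{DKKW} recently gave a top-down proof, related to work of Bodlaender~\cite{Bodlaender99}; this is the closest argument to ours. To find a bag and its children they use three steps: a multiway separator lemma, a lemma that enlarges the separator until each component attaches to at most two bags, and a packing argument that groups the components.

We also work from the top down, but a single short induction (Lemma~\ref{Peel}) does the work of those three steps. The only invariant is that the vertices in each subtree have $O(k)$ neighbours outside it. No bag is altered once chosen, and the sets $E_v$ are defined once, at the end.

Several ingredients are borrowed. From~\cite{LW} we take the counting lemma (Lemma~\ref{Count}) and the rule that a vertex with $s$ neighbours in the current boundary goes into the next bag. The partition in Lemma~\ref{Peel} is a kind of protrusion decomposition~\cite{Meta,Kim}. Cutting at a deepest heavy node is a standard device, and charging separators to vertices of $S$ goes back to~\cite{DO95}. What is new is the way these are combined, which removes the case analysis, the closure step and the packing step.

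\section{Preliminaries}
\label{Prelims}

For $U\subseteq V(G)$, let $N_G(U)$, or just $N(U)$, be the set of vertices outside $U$ with a neighbour in $U$. For $s,t,\rho\in\NN$, put
\[
c(s,t,\rho):=\begin{cases} t&\text{if } s=1,\\ 1+\rho+(t-1)\binom{\rho}{s-1}&\text{if } s\geq2.\end{cases}
\]
Thus $1\leq c(s,t,\rho)\leq t\rho^{s-1}+1$. The next lemma and its proof are essentially \cite[Lemma~11]{LW}, which adapts an argument of Ossona de Mendez, Oum and Wood~\cite{OOW}.

\begin{lem}
\label{Count}
Let $s,t,\rho\in\NN$ and $c:=c(s,t,\rho)$. Let $X$ and $Y$ be disjoint sets of vertices in a graph $G$ with $\rho(G)\leq\rho$. Suppose that each vertex of $Y$ has at least $s$ neighbours in $X$, and that no $s$ vertices of $X$ have $t$ common neighbours in $Y$. Then $|Y|\leq(c-1)|X|$.
\end{lem}

\begin{proof}
This is immediate for $s=1$, so let $s\geq2$. Start with the edgeless graph $Q$ on $X$, and consider each $v\in Y$ in turn. If $v$ has two neighbours in $X$ that are not yet adjacent in $Q$, then join one such pair and call $v$ \emph{used}. The 1-subdivision of the final graph $Q$ is a subgraph of $G$. So by repeatedly deleting a vertex of minimum degree, we can order $X$ so that each vertex has at most $\rho$ later neighbours in $Q$. Hence $Q$ has at most $\rho|X|$ edges and at most $\binom{\rho}{s-1}|X|$ cliques of size $s$. There is one used vertex per edge, and each unused vertex of $Y$ is a common neighbour of some $s$-clique. Therefore $|Y|\leq\rho|X|+(t-1)\binom{\rho}{s-1}|X|$.
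\end{proof}

\section{Structural Results I}
\label{StructureI}

This section proves the following explicit statement, which gives Theorem~\ref{Main} on replacing $k$ by $k+1$. The corresponding bounds in \cite[Theorem~13]{LW} are $18ck$, $6c$ and $12k-1$.

\begin{thm}
\label{Precise}
Let $s,t,k,\rho\in\NN$ and $c:=c(s,t,\rho)$. If $G$ has no $K_{s,t}$ subgraph, $\tw(G)\leq k-1$ and $\rho(G)\leq\rho$, then $G$ has a clean $(s-1)$-quasi-tree-partition of width at most $6ck$, degree at most $4c+2$ and weight at most $4k-1$.
\end{thm}

Tree-width enters only through the next lemma. Each step of its proof peels off at least $3k$ vertices of $S$ and puts back at most $k$.

\begin{lem}
\label{Peel}
Let $k\in\NN$, let $G$ be a graph with $\tw(G)\leq k-1$, and let $S\subseteq V(G)$. Then there is a set $Z$ with $S\subseteq Z\subseteq V(G)$ and a partition $\PP$ of $V(G)\setminus Z$ such that:
\begin{enumerate}[(a)]
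\item $|Z\setminus S|\leq\frac12|S|$ and $|\PP|\leq\frac{|S|}{k}+1$, and
\item $N_G(P)\subseteq Z$ and $|N_G(P)|<4k$ for each $P\in\PP$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|S|$, discarding empty parts throughout. If $|S|<3k$, take $Z:=S$ and the single part $V(G)\setminus S$.

Otherwise, take a rooted tree-decomposition of $G$ with bags $W_x$ of size at most $k$. By duplicating bags, we may assume that each node has at most two children. Let $V_x$ be the union of the bags of $x$ and its descendants, and fix a deepest node $x$ with $|V_x\cap S|\geq3k$. For each child $y$ of $x$, a vertex of $V_y\setminus W_x$ appears only in bags at or below $y$, so all its neighbours lie in $V_y$. Hence the sets $P_y:=V_y\setminus(W_x\cup S)$ partition $V_x\setminus(W_x\cup S)$, and
\[
N_G(P_y)\subseteq W_x\cup(V_y\cap S).
\]
The right side has fewer than $4k$ vertices, by the choice of $x$.

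Let $G':=G-(V_x\setminus W_x)$ and $S':=(S\setminus V_x)\cup W_x$. Then $|S'|\leq|S|-2k$, so induction applied to $G'$ and $S'$ gives $Z'$ and $\PP'$. Let $Z:=Z'\cup S$, and obtain $\PP$ from $\PP'$ by adding the at most two sets $P_y$. The parts in $\PP'$ avoid $V_x\cup S$, so $\PP$ partitions $V(G)\setminus Z$. Since they avoid $V_x$, they also have the same neighbourhoods in $G$ as in $G'$. As $W_x\cup S\subseteq Z$, this proves (b). For (a),
\[
|Z\setminus S|\leq|Z'\setminus S'|+|W_x|\leq\tfrac12|S'|+k\leq\tfrac12|S|
\quad\text{and}\quad
|\PP|\leq\tfrac{|S'|}{k}+3\leq\tfrac{|S|}{k}+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Precise}]
We grow $T$ from the root, giving each node $x$ a non-empty set $U_x\subseteq V(G)$ with
\[
|N(U_x)|<4k.
\]
The root receives $V(G)$. Given $U_x$, let $Y$ be the set of vertices in $U_x$ with at least $s$ neighbours in $N(U_x)$. Pick any $u\in U_x$, and let $S:=N(U_x)\cup Y\cup\{u\}$. By Lemma~\ref{Count},
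\[
|S|\leq c\,|N(U_x)|+1\leq4ck.
\]
Apply Lemma~\ref{Peel} to $G[U_x\cup N(U_x)]$ and $S$, obtaining $Z$ and $\PP$. Set $B_x:=Z\cap U_x$, and for each $P\in\PP$ give $x$ a child $y$ with $U_y:=P$. Since $S\subseteq Z$, we have $U_y\subseteq U_x\setminus\{u\}$. So the process ends, and (b) applies to the neighbourhood of $U_y$ in $G$. That is, $|N(U_y)|<4k$ and
\begin{equation}
\label{Up}
N(U_y)\subseteq B_x\cup N(U_x).
\end{equation}

The bags partition $V(G)$, and $U_x$ is the union of the bags of $x$ and its descendants. By (a), each bag has at most $6ck$ vertices and each node has at most $4c+1$ children, which gives the width and degree. By \eqref{Up} and induction on depth, $N(U_x)$ is covered by the bags of the ancestors of $x$. So every edge between distinct bags joins a node to one of its ancestors. For $v\in B_y$, let $E_v$ be the set of all edges from $v$ to bags of non-parent ancestors of $y$. Deleting these edges leaves a $T$-partition.

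It remains to bound $|E_v|$ and $|C_y|$ for $v\in B_y$. Both are $0$ at the root, so let $y$ have parent $x$. The bags of the non-parent ancestors of $y$ are disjoint from $U_x$, so any of their vertices with a neighbour in $U_y$ lies in $N(U_x)$. Thus $C_y\subseteq N(U_x)$, giving $|C_y|<4k$, and each edge in $E_v$ ends in $N(U_x)$. Every vertex of $U_x$ with at least $s$ neighbours in $N(U_x)$ was put in $B_x$, and $v$ was not. Hence $|E_v|\leq s-1$.
\end{proof}

This completes the proof of Theorem~\ref{Main}. Taking $s=1$ and $t=\Delta+1$ gives the following form of Theorem~\ref{TPW}.

\begin{cor}
For $k,\Delta\in\NN$, if $\tw(G)\leq k-1$ and $\Delta(G)\leq\Delta$, then $G$ has a tree-partition of width at most $6(\Delta+1)k$ and degree at most $4\Delta+6$.
\end{cor}

For $\Delta\geq5$, this width is less than the bound $(8\Delta-3)k$ in~\cite{DKKW}. That paper obtains degree $4\Delta-1$ and also bounds $|V(T)|$, which we do not.

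\subsection{Further properties}

The technical form of Theorem~\ref{Main} in \cite[Theorem~13]{LW} has three more features. They are not needed above, but the same construction provides them.

First, it suffices to exclude $K^*_{s,t}$, which is $K_{s,t}$ with a new vertex of degree $2$ joined to each pair in the $s$-vertex side. Indeed, in the proof of Lemma~\ref{Count}, an $s$-clique of $Q$ with $t$ unused common neighbours in $Y$ gives $K^*_{s,t}$, once we add the used vertices that created its edges.

Second, if a set of vertices has more than $k$ common neighbours, then the bags that meet it lie on one root--leaf path. To see this, note that in the proof of Lemma~\ref{Peel}, all common neighbours of a vertex in $P_y$ and a vertex in another part lie in $W_x$. By induction, any two vertices in different parts have at most $k$ common neighbours. Now apply this at the lowest common ancestor of two incomparable nodes of $T$.

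Third, any prescribed set of at most $4ck$ vertices can be placed in the root bag, since at the root $S$ may be any non-empty set of that size. To allow $12ck$ vertices, as in~\cite{LW}, use the invariant $|N(U_x)|<12k$ and merge the at most $12c+1$ parts of $\PP$ into at most $4c+1$ groups of at most three. This preserves the second property, and gives width at most $18ck$, degree at most $4c+2\leq6c$ and weight at most $12k-1$.

\section{Structural Results II}
\label{StructureII}

This section proves Theorem~\ref{Extension}. The one change is to keep the sets $U_x$ connected. We use the following observation from \cite[Section~6]{LW}, and include its proof.

\begin{lem}
\label{Skewer}
Let $s,a,b\in\NN$ with $a,b\geq2$. Let $A$ and $U$ be disjoint sets of vertices in a graph $G$, with $|A|=s$ and $G[U]$ connected. If $A$ has more than $(a-1)(b-1)$ common neighbours in $U$, then $G$ contains a 1-extension of $K_{s,a}$ or a skewered $K_{s,b}$.
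\end{lem}

\begin{proof}
Let $Y$ be the set of these common neighbours, and root a spanning tree of $G[U]$ at some $r\in Y$. The \emph{rank} of $v\in Y$ is the number of vertices of $Y$ on the tree path from $r$ to $v$. If some rank is at least $b$, then that path and $A$ yield a skewered $K_{s,b}$. Otherwise some set $D\subseteq Y$ of $a$ vertices has constant rank. No vertex of $D$ is an ancestor of another, and $r\notin D$ since $a\geq2$. So the ancestors of vertices in $D$ form a subtree that contains $r$ and avoids $D$. Contracting it gives a vertex adjacent to all of $A\cup D$, and hence $G$ contains a 1-extension of $K_{s,a}$.
\end{proof}

Theorem~\ref{Extension} follows from the next result, in which $c\leq ab\rho^{s-1}$.

\begin{thm}
Let $s,a,b,k,\rho\in\NN$ with $a,b\geq2$, and let $t:=(a-1)(b-1)+1$ and $c:=c(s,t,\rho)$. Suppose that $\tw(G)\leq k-1$ and $\rho(G)\leq\rho$, and that no subgraph of $G$ is a 1-extension of $K_{s,a}$ or a skewered $K_{s,b}$. Then $G$ has a clean $(s-1)$-quasi-tree-partition of width at most $6ck$ and weight at most $4k-1$.
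\end{thm}

\begin{proof}
Follow the proof of Theorem~\ref{Precise}, but give $x$ one child for each component of $G[P]$, for each $P\in\PP$. The neighbourhood of such a component lies in $N(P)$, so only the degree bound is lost. The absence of $K_{s,t}$ was used only to apply Lemma~\ref{Count}, which requires that no $s$ vertices of $N(U_x)$ have $t$ common neighbours in $U_x$. This holds at the root because $N(U_x)=\emptyset$. At every other node $G[U_x]$ is connected, so it holds by Lemma~\ref{Skewer}.
\end{proof}

The technical versions of this result in \cite[Section~6]{LW} also bound the number of so-called heavy children of a node. We make no such claim here.

\end{document}
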